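\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title[The categorical support lemma via Clifford modules]
{The categorical support lemma for $\mathbb{C}^3$ via Clifford modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

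\begin{document}

\begin{abstract}
P\u{a}durariu and Toda proved that, when the length and the weight are coprime,
the objects of a quasi-BPS category of $\C^3$ are supported over the small
diagonal of the symmetric product. We prove their theorem, in its general form
for arbitrary length and weight, by linear algebra at a single point of the
support. Away from the small diagonal, the cohomology of the fiber of a matrix
factorization is a module over a Clifford algebra. This forces its weights to
reach both ends of the interval allowed by the quasi-BPS category, so these ends
are integers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasi-BPS categories}
Let $V$ be a complex vector space of dimension $d\geq 1$, and set
\[
\X(d):=\End(V)^{\oplus 3}/GL(V),\qquad \Tr W_d(A,B,C):=\Tr A[B,C].
\]
For $w\in\Z$, the quasi-BPS category
\[
\mathbb{S}(d)_w\subset \MF(\X(d),\Tr W_d)
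\]
is generated by the matrix factorizations whose weights are bounded by a
polytope of \v{S}penko--Van den Bergh~\cite{SVdB}, see
Subsection~\ref{ss:qbps}. The Donaldson--Thomas categories of points on $\C^3$
are built from these categories~\cite{PT1}.

\subsection{The categorical support lemma}
The critical points of $\Tr W_d$ are the commuting triples. The joint spectrum
defines a map
\[
\pi\colon \mathrm{Crit}(\Tr W_d)\to \Sym^d(\C^3).
\]
By a theorem of Davison~\cite{Dav}, the BPS sheaf on $\Sym^d(\C^3)$ lives on the
small diagonal $\Delta\cong\C^3$. The main theorem of
P\u{a}durariu--Toda~\cite[Theorems 1.1 and 3.1]{PT2} is a categorical
counterpart of this fact, and our aim is to give an elementary proof of it.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $p=\sum_{i=1}^l d^{(i)}x^{(i)}\in\Sym^d(\C^3)$, with the points $x^{(i)}$
distinct. If the support of an object of $\mathbb{S}(d)_w$ meets $\pi^{-1}(p)$,
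then $wd^{(i)}/d$ is an integer for every $i$. Hence, for $\gcd(d,w)=1$, all
objects of $\mathbb{S}(d)_w$ have support in $\pi^{-1}(\Delta)$.
\end{thm}

Theorem~\ref{thm:main} also contains the remaining assertions
of~\cite[Theorem 3.1]{PT2}: the existence of non-zero matrix factorizations of
weight $wd^{(i)}/d$ on the formal fibers at $d^{(i)}x^{(i)}$, and the graded and
equivariant versions.

\subsection{Weights of Clifford modules}
The argument compares two intervals. Take a commuting triple in the support of a
generator of $\mathbb{S}(d)_w$, and let $\C^*$ scale one of its joint
generalized eigenspaces, of dimension $e$. Then $\C^*$ acts on the cohomology
$H\neq 0$ of the fiber at this triple. The polytope confines the weights of $H$
to the interval
\begin{equation}\label{eq:interval}
I_e:=\left[\frac{we}{d}-e(d-e),\ \frac{we}{d}+e(d-e)\right].
\end{equation}
On the other hand, the derivatives of the differential in off-diagonal
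directions give $2e(d-e)$ operators on $H$ which raise the weight by one. The
Clifford relations show that their product is non-zero. Since $I_e$ has length
exactly $2e(d-e)$, both of its endpoints are weights of $H$, and so $we/d\in\Z$.

\subsection{Relation to previous work}
The proof in~\cite[Section 3]{PT2} passes to a formal fiber by the \'etale slice
theorem, splits off a quadratic form, and applies Kn\"orrer periodicity. It then
uses the semiorthogonal decompositions of categorical Hall algebras
from~\cite{P}, the compatibility of Hall products with Kn\"orrer periodicity,
and a further orthogonality estimate. The extension to tripled quivers
in~\cite{PT3}, which is applied to K3 surfaces in~\cite{PT4}, also rests on
semiorthogonal decompositions. We use none of these tools, and start only from
the description of $\mathbb{S}(d)_w$ by generators. Our argument also recovers
the support lemma of~\cite{PT3}, see Subsection~\ref{ss:tripled}. The proof
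in~\cite{PT2} gives, as an intermediate step, a product description of the
quasi-BPS category of a formal fiber. We neither need nor reprove that
description.

Several ingredients are known. The quadratic form on off-diagonal blocks appears
in~\cite[Lemma 3.3]{PT2}, and its rank is matched with the size of the polytope
in~\cite[Lemma 3.4]{PT2}, following Koseki--Toda~\cite{KT}. The relation between
matrix factorizations of quadrics and Clifford modules is due to
Buchweitz--Eisenbud--Herzog~\cite{BEH}. The use of derivatives of the
differential as homotopies and as Clifford generators is standard, see for
example~\cite{Mur}. Lemma~\ref{lem:clifford} is an elementary shadow of
Kn\"orrer periodicity~\cite{Kn}. Lemma~\ref{lem:weights} is a form
of~\cite[Lemma 2.9]{HLS}, and for the description of supports by fibers in
Lemma~\ref{lem:fiber} see~\cite[Section 5]{PV}. We prove all three lemmas. What
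we add is the observation that the Clifford action on one fiber already implies
the theorem.

\section{Preliminaries}

\subsection{Weights and polytopes}
We follow the conventions of~\cite{PT2}. Let $\beta_1,\ldots,\beta_d$ be the
weights of $V\cong\C^d$ for the diagonal torus. A weight or a cocharacter is
dominant if its coordinates are non-decreasing, and $\Gamma(\chi)$ is the
irreducible representation of highest weight $\chi$. Set
\[
\rho:=\frac12\sum_{j<i}(\beta_i-\beta_j),\qquad
\tau_d:=\frac1d\sum_i\beta_i,\qquad
\mathbf{W}(d)_w:=w\tau_d+\frac32\sum_{i,j}[0,\beta_i-\beta_j],
\]
where the last sum is a Minkowski sum. A representation of $GL(V)$ has
\emph{weight $w$} if each scalar $t$ acts on it by $t^w$. We call a finite
dimensional representation \emph{$(d,w)$-admissible} if each of its irreducible
summands $\Gamma(\chi)$ satisfies $\chi+\rho\in\mathbf{W}(d)_w$. It then has
weight $w$.

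For $0\leq e\leq d$, let $\lambda_e(t):=\mathrm{diag}(1,\ldots,1,t,\ldots,t)$,
with $e$ entries equal to $t$.

\begin{lemma}\label{lem:weights}
Let $E$ be a finite dimensional representation of $GL(V)$ of weight $w$.
\begin{enumerate}
\item If $E$ is $(d,w)$-admissible, then its $\lambda_e$-weights lie in the
interval $I_e$ of \eqref{eq:interval}.
\item If the $\lambda_e$-weights of $E$ are at most $we/d+e(d-e)$ for all $e$,
then $E$ is $(d,w)$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $E=\Gamma(\chi)$. Put $\psi:=\chi+\rho-w\tau_d$. The maximum of
$\mu\in\mathbb{R}^d$ on $\mathbf{W}(d)_0$ is
$h(\mu):=\frac32\sum_{i<j}|\mu_i-\mu_j|$. We have
$h(\lambda_e)=\frac32e(d-e)$ and $\langle\lambda_e,\rho\rangle=\frac12e(d-e)$,
so
\begin{equation}\label{eq:equiv}
\langle\lambda_e,\psi\rangle\leq h(\lambda_e)
\iff \langle\lambda_e,\chi\rangle\leq we/d+e(d-e).
\end{equation}
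As $\langle\lambda_e,\chi\rangle$ is the largest $\lambda_e$-weight of $E$, this
gives the upper bound in (1). The lower bound follows from the upper bound for
$d-e$, because the cocharacter $t\mapsto t\lambda_e(t)^{-1}$ is conjugate to
$\lambda_{d-e}$.

For (2), note that $h$ is linear on the dominant cone, which is generated by
$\lambda_1,\ldots,\lambda_{d-1}$ and $\pm\lambda_d$, and that
$\langle\lambda_d,\psi\rangle=0$. By \eqref{eq:equiv}, we have
$\langle\mu,\psi\rangle\leq h(\mu)$ for dominant $\mu$. Since $\psi$ is dominant
and $h$ is symmetric, the rearrangement inequality extends this to all $\mu$.
Thus $\psi\in\mathbf{W}(d)_0$.
\end{proof}

Part (2) is needed only for the refinement in Remark~\ref{rmk:refine}.

\subsection{Matrix factorizations}
Let $R$ be a representation of a reductive group $G$, and let $f$ be an
invariant polynomial on $R$. A \emph{free factorization} $(E,D)$ of $f$ consists
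of a finite dimensional $\Z/2$-graded representation $E=E^0\oplus E^1$ of $G$
and a polynomial map $D$ from $R$ to the odd endomorphisms of $E$, such that
\[
D(z)^2=f(z)\cdot\id_E,\qquad D(gz)=gD(z)g^{-1}\qquad (z\in R,\ g\in G).
\]
In other words, it is an object
$(\OO\otimes E^0\rightleftarrows\OO\otimes E^1)$ of $\MF(R/G,f)$. If $f(z)=0$,
then its pull-back to $z$ is a $\Z/2$-graded complex of vector spaces. The
cohomology
\[
H(E,D(z)):=\ker D(z)/\operatorname{im}D(z)
\]
is a representation of the stabilizer of $z$.

The \emph{support} of $\F\in\MF(R/G,f)$ is the support of
$R\mathcal{H}om(\F,\F)$. Its complement is the largest open substack on which
$\F$ vanishes. We regard it as a $G$-stable closed subset of $R$.

\subsection{Quasi-BPS categories}\label{ss:qbps}
The category $\mathbb{S}(d)_w$ is generated, under shifts, cones and direct
summands, by the free factorizations $(E,D)$ of $\Tr W_d$ in which $E$ is
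$(d,w)$-admissible, see~\cite[Subsection 2.6]{PT1}
and~\cite[Subsection 2.1]{PT3}.

There are variants $\mathbb{S}^\bullet_*(d)_w$ for
$\bullet\in\{\emptyset,\mathrm{gr}\}$ and $*\in\{\emptyset,T\}$. The grading
gives weight two to one of $A,B,C$, and the torus
$T=\{t_1t_2t_3=1\}\subset(\C^*)^3$ scales $A,B,C$. These variants are generated
by free factorizations as above with the corresponding extra structure.
Forgetting that structure does not change supports.

Let $X(d)$ be the affine quotient of $\End(V)^{\oplus 3}$ by $GL(V)$. The map
$\pi$ is the restriction of $\X(d)\to X(d)$. For $p\in\Sym^d(\C^3)\subset X(d)$,
the formal fiber at $p$ is
\[
\X_p(d):=\X(d)\times_{X(d)}\operatorname{Spec}\widehat{\OO}_{X(d),p}.
\]
A subscript $w$ on a category of matrix factorizations denotes the subcategory
of objects of weight $w$.

\section{Supports of objects in quasi-BPS categories}

We now state and prove the full form of Theorem~\ref{thm:intro}.

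\begin{thm}[{\cite[Theorem 3.1]{PT2}}]\label{thm:main}
Let $d\geq1$, let $w\in\Z$, and let $\F$ be an object of one of the categories
$\mathbb{S}^\bullet_*(d)_w$. Suppose that its support meets $\pi^{-1}(p)$, where
\[
p=\sum_{i=1}^l p^{(i)},\qquad p^{(i)}=d^{(i)}x^{(i)},\qquad d^{(i)}\geq1,
\qquad l\geq2,
\]
and the points $x^{(i)}\in\C^3$ are distinct. Then the numbers
$w^{(i)}:=wd^{(i)}/d$, whose sum is $w$, are integers, and there are non-zero
objects
\[
\F_i\in\MF\big(\X_{p^{(i)}}(d^{(i)}),\Tr W_{d^{(i)}}\big)_{w^{(i)}},
\qquad 1\leq i\leq l.
\]
Consequently, for $\gcd(d,w)=1$, all objects of $\mathbb{S}^\bullet_*(d)_w$ have
support in $\pi^{-1}(\Delta)$.
\end{thm}

\subsection{Proof of the main result}
The proof uses two lemmas on free factorizations, which are proved immediately
after it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The objects whose support misses $\pi^{-1}(p)$ are closed under shifts, cones
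and summands. We may therefore assume that $\F=(E,D)$ is a free factorization
with $E$ a $(d,w)$-admissible representation, and we forget the grading and the
action of $T$. Choose a commuting triple $z=(A,B,C)$ in the support with
$\pi(z)=p$. By Lemma~\ref{lem:fiber},
\[
H:=H(E,D(z))\neq0.
\]

Fix $i$ and put $e:=d^{(i)}$. Write $V=V'\oplus V''$, where $V'$ is the joint
generalized eigenspace of $z$ for $x^{(i)}$ and $V''$ is the sum of the other
ones. Then $\dim V'=e$ and $z=z'\oplus z''$. Let $\lambda(t)$ act by $t$ on $V'$
and trivially on $V''$. The cocharacter $\lambda$ fixes $z$ and is conjugate to
$\lambda_e$. We write $E_k$ and $H_k$ for the $\lambda$-weight spaces. The
spaces
\[
\g_+:=\Hom(V'',V'),\qquad \g_-:=\Hom(V',V'')
\]
have dimension $e(d-e)$, and $\lambda$ acts on them with weights $1$ and $-1$.

Choose $r,s\in\C$ such that the linear form $rx_1+sx_2+x_3$ takes distinct
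values at $x^{(1)},\ldots,x^{(l)}$. The operator $K:=rA+sB+C$ commutes with $A$
and $B$, and its spectra on $V'$ and $V''$ are disjoint. Hence $[-,K]$ is
invertible on $\g_+$ and on $\g_-$. Consider the $\lambda$-equivariant map
\[
\sigma\colon(\g_+\oplus\g_-)^{\oplus2}\to\End(V)^{\oplus3},\qquad
\sigma(a,b):=(A+a,\ B+b,\ C-ra-sb).
\]
The value of $\Tr W_d$ does not change when multiples of the first two matrices
are added to the third. Using also $[A,K]=[B,K]=0$, we obtain
\begin{align*}
\Tr W_d(\sigma(a,b))&=\Tr\big((A+a)[B+b,K]\big)=\Tr\big(a[b,K]\big)\\
&=\Tr\big(a_+[b_-,K]\big)+\Tr\big(a_-[b_+,K]\big),
\end{align*}
where $a_\pm,b_\pm\in\g_\pm$ are the components of $a,b$. This is a perfect
pairing between $\g_+^{\oplus2}$ and $\g_-^{\oplus2}$, which have dimension
$N:=2e(d-e)$.

Apply Lemma~\ref{lem:clifford} to $(E,D\circ\sigma)$. Since $\sigma(0)=z$, it
gives an integer $k$ with $H_k\neq0$ and $H_{k+N}\neq0$. By
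Lemma~\ref{lem:weights}(1), both $k$ and $k+N$ lie in $I_e$, which has length
$N$. They are thus its endpoints, and
\[
m:=k+N=w^{(i)}+e(d-e).
\]
This shows that $w^{(i)}\in\Z$.

We obtain $\F_i$ from the weight space $E_m$, which is a representation of
$GL(V')$. For $y\in\End(V')^{\oplus3}$, the point $y\oplus z''$ is fixed by
$\lambda$, so $D(y\oplus z'')$ preserves $E_m$. Moreover
$\Tr W_d(y\oplus z'')=\Tr W_e(y)$, because $z''$ is a commuting triple. Therefore
\begin{equation}\label{eq:Fi}
E':=E_m\otimes(\det V')^{-(d-e)},\qquad
D'(y):=D(y\oplus z'')|_{E_m}\otimes\id
\end{equation}
is a free factorization of $\Tr W_e$, of weight $m-e(d-e)=w^{(i)}$. Let $\F_i$
be its restriction to $\X_{p^{(i)}}(e)$. The point $z'$ lies in this formal
fiber, and the pull-back of $\F_i$ to $z'$ has cohomology isomorphic to
$H_m\neq0$. So $\F_i\neq0$.

Finally, let $\gcd(d,w)=1$. Then $we/d\notin\Z$ for $0<e<d$, so no support meets
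$\pi^{-1}(p)$ for $p\notin\Delta$. Supports lie in the critical locus by
Lemma~\ref{lem:fiber}, and hence in $\pi^{-1}(\Delta)$.
\end{proof}

It remains to prove the two lemmas.

\begin{lemma}\label{lem:fiber}
Let $(E,D)$ be a free factorization of $f$, and let $z\in R$ be a point of its
support. Then $z$ is a critical point of $f$. If $f(z)=0$, then
$H(E,D(z))\neq0$.
\end{lemma}

\begin{proof}
If either assertion fails, there is an odd $\theta\in\End(E)$ such that
$D(z)\theta+\theta D(z)$ is invertible. Indeed, if a partial derivative
$\partial f(z)$ is non-zero, differentiate $D^2=f$ and take
$\theta=\partial D(z)$. If $(E,D(z))$ is an acyclic complex, take a contracting
homotopy.

The even endomorphism $\varphi:=D\theta+\theta D$ of $\OO_R\otimes E$ commutes
with $D$, as $D^2$ is a scalar, and it is invertible near $z$. There we have
$\id=D(\theta\varphi^{-1})+(\theta\varphi^{-1})D$. The endomorphism complex of
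$(E,D)$ is then acyclic near $z$, so $z$ is not in the support.
\end{proof}

\begin{lemma}\label{lem:clifford}
Let $\C^*$ act with weights $1$ and $-1$ on vector spaces $U_+$ and $U_-$ of
dimension $N$. Let $q$ be a perfect pairing between them, regarded as a function
on $U_+\oplus U_-$, and let $(E,D)$ be a $\C^*$-equivariant free factorization
of $q$. If $H:=H(E,D(0))$ is non-zero, then there is $k\in\Z$ such that the
weight spaces $H_k$ and $H_{k+N}$ are both non-zero.
\end{lemma}

\begin{proof}
Choose coordinates $u_j$ on $U_+$ and $v_j$ on $U_-$ with
$q=\sum_{j=1}^Nu_jv_j$. Expand $D=D_0+D_1+D_2+\cdots$ by degree in these
coordinates, and write
\[
D_1=\sum_{j=1}^N(u_j\xi_j+v_j\eta_j),\qquad \xi_j,\eta_j\in\End(E).
\]
By equivariance, each $\xi_j$ raises weights by one. In degrees one and two, the
equation $D^2=q$ reads
\[
D_0D_1+D_1D_0=0,\qquad D_1^2+D_0D_2+D_2D_0=q.
\]
The first identity shows that $\xi_j$ and $\eta_j$ act on $H$. The second shows
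that $D_1^2=q$ on $H$. Comparing the coefficients of $u_iv_j$, we get
\[
\xi_i\eta_j+\eta_j\xi_i=\delta_{ij}\quad\text{on }H.
\]
Let $P_j:=\xi_1\cdots\xi_j\in\End(H)$ and $P_0:=\id_H\neq0$. Since $\eta_j$
anticommutes with $\xi_1,\ldots,\xi_{j-1}$, we have
\[
P_j\eta_j+(-1)^{j-1}\eta_jP_j=P_{j-1}(\xi_j\eta_j+\eta_j\xi_j)=P_{j-1}.
\]
Thus $P_{j-1}\neq0$ implies $P_j\neq0$. So $P_N$ is a non-zero operator on $H$,
and it raises weights by $N$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We add two remarks about the
objects $\F_i$.

\begin{remark}\label{rmk:refine}
The factorization \eqref{eq:Fi} belongs to the quasi-BPS category
$\mathbb{S}(d^{(i)})_{w^{(i)}}$. Indeed, for $0\leq c\leq e$, the cocharacter
$\lambda_c$ of $GL(V')$ is conjugate in $GL(V)$ to the cocharacter $\lambda_c$
of $GL(V)$. Its weights on $E'$ are therefore at most
\[
\frac{wc}{d}+c(d-c)-c(d-e)=\frac{w^{(i)}c}{e}+c(e-c),
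\]
and Lemma~\ref{lem:weights}(2) applies.
\end{remark}

\begin{remark}
The point $p^{(i)}$ need not be fixed by $T$ or by the grading, which is why
$\F_i$ is taken without these structures. Once $w^{(i)}$ is known to be an
integer, one can also choose $\F_i$ to be the restriction of a graded
$T$-equivariant factorization on $\X(e)$, as follows.

The function $f:=\Tr W_e$ is a cubic form in the traceless part
$n\in L:=\mathfrak{sl}(V')^{\oplus3}$ of a triple. Let $\Gamma\neq0$ be a
representation of $GL(V')$ of weight $w^{(i)}$. On
$\Lambda^\bullet L^\vee\otimes\Gamma$, the Koszul differential
$\iota_n+\frac13\,df(n)\wedge$ squares to $f$ by Euler's formula. It is
$GL(V')\times T$-equivariant. It has degree one if each exterior generator is
given the degree of the corresponding linear function minus one. It vanishes at
scalar triples, so this factorization is non-zero on every formal fiber over the
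small diagonal.
\end{remark}

\subsection{Tripled quivers}\label{ss:tripled}
Let $Q^\circ$ be a quiver with vertex set $I$. Let $V=\bigoplus_{a\in I}V^a$
have dimension vector $d$, and let $G=\prod_aGL(V^a)$, with Lie algebra $\g$.
The representations of the doubled quiver on $V$ form a symplectic
representation $(Y,\Omega)$ of $G$. The tripled quiver has representation space
$Y\oplus\g$, and its potential is
\[
f(y,\omega)=\tfrac12\,\Omega(\omega\cdot y,y).
\]
For a cocharacter $\lambda$, let $n_\lambda$ be the sum of the positive
$\lambda$-weights of $Y$. For a real character $\delta$ of $G$, the quasi-BPS
category $\mathbb{S}(d;\delta)$ is generated by the free factorizations $(E,D)$
of $f$ such that, for every $\lambda$, the $\lambda$-weights of $E$ lie in
\begin{equation}\label{eq:interval2}
\big[\langle\lambda,\delta\rangle-n_\lambda/2,\
\langle\lambda,\delta\rangle+n_\lambda/2\big],
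\end{equation}
see~\cite[Section 2]{PT3} and~\cite[Lemma 2.9]{HLS}.

\begin{prop}\label{prop:tripled}
Let $(y,\omega)$ be in the support of an object of $\mathbb{S}(d;\delta)$. Let
$\lambda$ act with weight one on a generalized eigenspace $V'\subset V$ of
$\omega$, and trivially on the sum $V''$ of the other ones. Then
$\langle\lambda,\delta\rangle+n_\lambda/2\in\Z$.
\end{prop}

\begin{proof}
We may assume that the object is a generator $(E,D)$. By Lemma~\ref{lem:fiber},
the point $(y,\omega)$ is critical, so $\omega\cdot y=0$. Hence $f(y,\omega)=0$,
the cocharacter $\lambda$ fixes $(y,\omega)$, and $H(E,D(y,\omega))\neq0$.

The non-zero $\lambda$-weights of $Y$ are $\pm1$. The corresponding weight
spaces $Y_\pm$ are dual under $\Omega$ and have dimension $n_\lambda$. The
action of $\omega$ on them is invertible, since its spectra on $V'$ and $V''$
are disjoint. For $u_\pm\in Y_\pm$, we have
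\[
f(y+u_++u_-,\omega)=\Omega(\omega\cdot u_+,u_-),
\]
which is a perfect pairing. By Lemma~\ref{lem:clifford}, two $\lambda$-weights
of $E$ differ by $n_\lambda$. They must be the endpoints of
\eqref{eq:interval2}.
\end{proof}

If $d'$ and $d''$ are the dimension vectors of $V'$ and $V''$, then
\[
n_\lambda=\sum_{a,b\in I}\big(\sharp(a\to b)+\sharp(b\to a)\big)\,d'_a\,d''_b,
\]
where arrows are counted in $Q^\circ$. Suppose that all the numbers in
parentheses are even, and that $\delta=(v/\dim V)\det V$ for an integer $v$
coprime to $\dim V$. Proposition~\ref{prop:tripled} gives $v\dim V'/\dim V\in\Z$,
so $V'=V$. Thus $\omega$ has a single eigenvalue at every point of the support,
which is the categorical support lemma of~\cite{PT3}.

\end{document}
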